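\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathrm g}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\conj}{\operatorname{conj}}
\newcommand{\Tor}{\operatorname{Tor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title{Gromov's Betti number conjecture for pinched four-manifolds}
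\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that closed oriented $4$-manifolds with $0<\delta\leq\sec\leq1$ have second Betti number at most $\delta^{-1/2}+\delta^{1/2}$. In particular, Gromov's conjecture that the total Betti number is at most $16$ holds if $\delta\geq\frac1{222}\cong0.0045$. A similar estimate holds with no upper curvature bound, in terms of the conjugate radius. Both follow from a bound on the growth of loop space homology that is valid in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

How large can the topology of a closed $4$-manifold with positive sectional curvature be? Gromov~\cite{gromov} proved that the total Betti number of a closed $n$-manifold with $\sec\geq0$ is bounded in terms of $n$, and conjectured that the optimal bound is $2^n$. For simply-connected $4$-manifolds, this says that $\chi(M)\leq16$. Bott's conjecture on rational ellipticity, see~\cite{grove-halperin}, predicts even $\chi(M)\leq4$, a value attained by the positively curved metric on $S^2\times S^2$ of Brendle and Hung~\cite{brendle-hung}. However, Abresch's refinement~\cite{abresch} of Gromov's argument only gives $\chi(M)\lesssim2.731\times10^{232}$, as computed in~\cite{bkm}.

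Much better bounds are available if $(M,\g)$ is \emph{$\delta$-pinched}, by which we mean that $0<\delta\leq\sec\leq1$. Bettiol, Kummer, and Mendes~\cite[Thm.~B]{bkm} showed that a simply-connected $\delta$-pinched $4$-manifold is homeomorphic to $S^4$ or $\C P^2$ if $\delta\geq\frac1{1+3\sqrt3}\cong0.161$. For arbitrary $\delta$, sharpening an estimate of Berger~\cite{berger}, they proved~\cite[Thm.~C]{bkm} that it is either diffeomorphic to $S^4$ or satisfies
\begin{equation}\label{eq:bkm}
\chi(M)\leq\tfrac89\left(\tfrac1\delta-1\right)^2\quad\text{and}\quad|\sigma(M)|\leq\tfrac8{27}\left(\tfrac1\delta-1\right)^2.
\end{equation}
The order $\delta^{-2}$ comes from integrating a pointwise curvature estimate and applying Bishop's volume bound. Our first main result replaces it with its fourth root:

\begin{mainthm}\label{thm:pinched}
If $(M^4,\g)$ is a $\delta$-pinched oriented $4$-manifold, then
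\begin{equation}\label{eq:main}
b_2(M)\leq\frac1{\sqrt\delta}+\sqrt\delta.
\end{equation}
In particular, $\chi(M)\leq\frac{(1+\sqrt\delta)^2}{\sqrt\delta}$ and $|\sigma(M)|\leq\frac{1+\delta}{\sqrt\delta}$.
\end{mainthm}

All manifolds in this paper are closed and connected. Table~\ref{tab:compare} compares the two estimates. The most notable consequence of \eqref{eq:main} is the following.

\begin{maincor}\label{cor:gromov}
If $(M^4,\g)$ is a $\delta$-pinched $4$-manifold with $\delta\geq\frac1{222}$, then Gromov's conjecture holds for $M$; that is, $\sum_k\dim H_k(M;\F)\leq16$ for every field $\F$.
\end{maincor}

The results of~\cite{bkm} give this conclusion only in the range $\delta\gtrsim0.161$, where the manifolds are classified.

\begin{table}[!ht]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\delta$ & $1/10$ & $1/20$ & $1/100$ & $1/222$ & $1/10000$\\
\hline
by \eqref{eq:bkm} & $72$ & $320$ & $8712$ & $43414$ & $88871112$\\
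by Theorem~\ref{thm:pinched} & $5$ & $6$ & $12$ & $16$ & $102$\\
\hline
\end{tabular}
\medskip
\caption{Upper bounds on $\chi(M)$ for $\delta$-pinched $4$-manifolds.}\label{tab:compare}
\end{table}

We do not prove Gromov's conjecture in dimension $4$ in full, since the right-hand side of \eqref{eq:main} diverges as $\delta\searrow0$. It does, however, stay below the Gromov--Abresch bound for all $\delta\geq10^{-464}$.

\subsection{Removing the upper curvature bound}
The \emph{conjugate radius} $\conj(M,\g)$ is the infimum of the lengths of geodesic segments with conjugate endpoints. The condition $\sec\leq1$ implies $\conj\geq\pi$, but the latter is much weaker, as it allows arbitrarily large curvature on small sets. Up to a factor of $2$, it is all that is needed:

\begin{mainthm}\label{thm:conj}
If $(M^4,\g)$ is an oriented $4$-manifold with $\sec\geq1$ and $\conj(M,\g)\geq c>0$, then
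\begin{equation*}
b_2(M)\leq\frac{2\pi}{c}+\frac{c}{2\pi}.
\end{equation*}
In particular, $\chi(M)\leq16$ if $c\geq0.421$.
\end{mainthm}

One may always take $c$ to be the injectivity radius. For comparison, $S^4$ and $\C P^2$ have $c=\pi$ and $c=\frac\pi2$ in this normalization. Betti number bounds involving the conjugate radius were obtained by Wei~\cite{wei}, assuming only a lower Ricci curvature bound and a diameter bound. The point of Theorem~\ref{thm:conj} is that the dependence on $1/c$ is \emph{linear}, with a small constant, even though covering $M$ may require on the order of $1/c^4$ balls of radius $c$.

\subsection{Higher dimensions}
Bott's conjecture asserts that the rational homology of the based loop space $\Omega M$ of a simply-connected manifold with $\sec\geq0$ grows subexponentially. Theorems~\ref{thm:pinched} and~\ref{thm:conj} are deduced from the following bound on the exponential growth rate, which is independent of the dimension.

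\begin{mainthm}\label{thm:loops}
Let $(M^n,\g)$, $n\geq2$, be simply-connected, with $\sec\geq\delta>0$. Suppose that either
\begin{enumerate}[\rm (i)]
\item $\sec\leq1$, and set $\rho=\frac1{\sqrt\delta}$; or
\item $\conj(M,\g)\geq c>0$, and set $\rho=\frac{2\pi}{c\sqrt\delta}$.
\end{enumerate}
Then, for every field $\F$ and all $k\geq0$,
\begin{equation*}
\dim H_k(\Omega M;\F)\leq\frac{\pi\Vol(S^{n-1})}{\delta^{n/2}\Vol(M,\g)}\,(k+1)\,\rho^k.
\end{equation*}
\end{mainthm}

This also verifies Gromov's conjecture for certain manifolds of higher dimension. Recall that $M$ is \emph{formal} if its rational homotopy type is determined by its cohomology ring, in the sense of Sullivan, see~\cite{fht}.

\begin{maincor}\label{cor:higher}
Let $(M^n,\g)$ be simply-connected and $\delta$-pinched.
\begin{enumerate}[\rm (i)]
\item If $n=5$, then $\sum_k\dim H_k(M;\F)\leq2\big(\delta^{-1/2}+\delta^{1/2}\big)$ for every field $\F$. In particular, this sum is at most $2^5$ if $\delta\geq\frac1{286}$.
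\item If $M$ is formal and $\delta\geq\frac19$, then $\sum_k\dim H_k(M;\Q)\leq2^n$.
\end{enumerate}
\end{maincor}

\subsection{Methods of proof}
Instead of integrating characteristic forms, we count geodesics. If $M^4$ is simply-connected and $b_2(M)=\lambda+\frac1\lambda$ with $\lambda>1$, then $\dim H_k(\Omega M;\Q)$ grows like $\lambda^k$. By Morse Theory, two generic points are joined by at least that many geodesics of index $k$. On the other hand, the average number of such geodesics is an integral of the Jacobian of the exponential map. Since only the growth rate as $k\to\infty$ matters, the volume of $M$ drops out of the final estimate.

This strategy is due to Berger and Bott~\cite{berger-bott}, who used it to obtain exponential bounds on the loop space homology of pinched manifolds. Paternain and Petean~\cite{paternain-petean} recast it in terms of the entropy of the geodesic flow, and combined it with a theorem of F\'elix and Thomas~\cite{felix-thomas} to bound the Betti numbers of $M$ itself, including in dimension~$4$. Entropy measures growth per unit \emph{length}, and the resulting bounds on $b_2(M)$ are exponential in $\delta^{-1/2}$. The topological material in Section~\ref{sec:loops} is essentially known from these works, and is proved here for completeness.

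Our main technical results, Propositions~\ref{prop:pinched} and~\ref{prop:conj}, measure growth per \emph{conjugate point}. They state that the Jacobian along a geodesic of index $k$ is at most $\delta^{-(n-1)/2}\rho^k$, whatever its length. To prove this, we multiply the Jacobian by a function of the shape operator $S$ of the wave front, chosen so that the product is nonincreasing between conjugate points and jumps by a fixed factor at each of them. Under pinching, this is a matrix version of the classical energy estimate for a scalar oscillator with variable frequency, and it is optimal, see Remark~\ref{rem:sharp}. Without an upper curvature bound, the eigenvalues of $S$ can drop arbitrarily fast. We then use the conjugate radius to produce a nonsingular solution $U$ of an auxiliary Riccati equation, in the spirit of Hopf and Green~\cite{green}. Curvature cancels from the equation satisfied by $S-U$, and a second weight, depending on $S-U$, restores monotonicity.

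\section{Preliminaries on Jacobi fields}\label{sec:jacobi}

In this section, we fix notation and describe how the shape operator of a wave front behaves at a conjugate point.

\subsection{The Riccati equation}
Let $\gamma\colon\R\to M^n$ be a unit speed geodesic, and set $m=n-1$. Using a parallel orthonormal frame of $\dot\gamma^\perp$, we regard the Jacobi operator $R(\,\cdot\,,\dot\gamma)\dot\gamma$ as a smooth path $R(t)$ of symmetric $m\times m$ matrices. Thus, $\sec\geq\delta$ implies $R\succeq\delta\id$, and $\sec\leq1$ implies $R\preceq\id$. Let $J(t)$ be the solution of
\begin{equation}\label{eq:jacobi}
J''+RJ=0,\qquad J(0)=0,\quad J'(0)=\id.
\end{equation}
A time $t>0$ is \emph{conjugate}, with multiplicity $\dim\ker J(t)$, if $J(t)$ is singular. By the Morse Index Theorem~\cite[Thm.~15.1]{milnor}, the index of $\gamma|_{[0,t]}$ is
\begin{equation*}
\ind(t)=\sum_{0<t'<t}\dim\ker J(t').
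\end{equation*}
It follows from \eqref{eq:jacobi} that $J^{\mathrm t}J'$ is symmetric. Hence, so is $S=J'J^{-1}$ wherever it is defined, and
\begin{equation}\label{eq:riccati}
S'=-S^2-R,\qquad(\log|\det J|)'=\tr S.
\end{equation}

Functions of symmetric matrices are defined by acting on eigenvalues. If $\Phi\colon\R\to(0,\infty)$ is of class $C^1$, and $A(t)$ is a $C^1$ path of symmetric matrices, then
\begin{equation}\label{eq:derivative}
\big(\log\det\Phi(A)\big)'=\sum_{i=1}^m(\log\Phi)'(a_i)\,\langle A'e_i,e_i\rangle,
\end{equation}
where $\{e_i\}$ is any orthonormal basis with $Ae_i=a_ie_i$ at the given time. Indeed, the identity $(\tr f(A))'=\tr(f'(A)A')$ is clear for polynomials $f$, and extends to $f=\log\Phi$ by $C^1$ approximation on compact intervals.

\subsection{Crossing a conjugate point}
The following standard facts also apply at $t_0=0$, where $\nu=m$ and $a=1$.

\begin{lemma}\label{lem:crossing}
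Let $t_0\geq0$ be such that $\nu=\dim\ker J(t_0)>0$, and write $\tau=t-t_0$. Let $B(t)$ be a continuous path of symmetric matrices defined near $t_0$. As $\tau\to0$:
\begin{enumerate}[\rm (i)]
\item $\det J(t)=a\,\tau^\nu(1+o(1))$, with $a\neq0$;
\item $\nu$ eigenvalues of $S(t)-B(t)$ are of the form $\frac1\tau+O(1)$, and the other $m-\nu$ converge to finite limits, which are the same from both sides.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be the orthogonal projection onto $\ker J(t_0)$. The path
\begin{equation*}
\widehat J(t)=\tfrac1\tau J(t)Q+J(t)(\id-Q)
\end{equation*}
extends smoothly to $t_0$, with $\widehat J(t_0)=J'(t_0)Q+J(t_0)(\id-Q)$. By uniqueness of solutions to the Jacobi equation, $J'(t_0)$ is injective on $\ker J(t_0)$. Since $J^{\mathrm t}J'$ is symmetric, it maps this kernel into the orthogonal complement of the image of $J(t_0)$. Therefore, $\widehat J(t_0)$ is invertible. As $J=\widehat J\,(\tau Q+\id-Q)$, we obtain (i), and also
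\begin{equation*}
S-B=\tfrac1\tau\,\widehat JQ\widehat J^{-1}+\widehat J'\widehat J^{-1}-B=\tfrac1\tau P+E(t),
\end{equation*}
where $P=\widehat J(t_0)Q\widehat J(t_0)^{-1}$ is a projection of rank $\nu$, and $E$ is continuous at $t_0$. Since $P=\lim\tau S$, both $P$ and $E$ are symmetric. By the min-max principle, $\nu$ eigenvalues of $S-B$ are $\frac1\tau+O(1)$, and the others, $\mu_1,\dots,\mu_{m-\nu}$, are bounded.

Let $E_0$ be the compression of $E(t_0)$ to $\ker P$. Write $S-B-x\id$ in block form with respect to $\operatorname{im}P\oplus\ker P$, and multiply its first $\nu$ rows by $\tau$. This shows that $\tau^\nu\det(S-B-x\id)\to\det(E_0-x\id)$ for all $x\in\R$. Hence $\prod_i(\mu_i-x)\to\det(E_0-x\id)$, so the $\mu_i$ converge to the eigenvalues of $E_0$.
\end{proof}

\section{Preliminaries on loop spaces}\label{sec:loops}

Throughout this section, $M^n$ is simply-connected, $\F$ is a field, and we write
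\begin{equation*}
b_j=\dim H_j(M;\F),\qquad x_k=\dim H_k(\Omega M;\F),
\end{equation*}
with $x_k=0$ for $k<0$.

\subsection{Counting geodesics}
Fix $p\in M$. For each unit vector $v\in T_pM$, let $J_v$ and $\ind_v$ be as in Section~\ref{sec:jacobi}, for the geodesic $\gamma(t)=\exp_p(tv)$.

\begin{lemma}[Berger--Bott]\label{lem:count}
For all $k\geq0$,
\begin{equation*}
x_k\Vol(M,\g)\leq\int_{S^{n-1}}\int_{\{t>0\,:\,\ind_v(t)=k\}}|\det J_v(t)|\,\mathrm dt\,\mathrm dv.
\end{equation*}
\end{lemma}

\begin{proof}
By the Gauss Lemma, the map $(v,t)\mapsto\exp_p(tv)$ has Jacobian $|\det J_v(t)|$. By the area formula, the right-hand side is the integral over $q\in M$ of the number $N_k(q)$ of geodesics of index $k$ from $p$ to $q$. Almost every $q$ is a regular value of $\exp_p$. For such $q$, the space $\Omega M$ has the homotopy type of a CW complex with $N_k(q)$ cells of dimension $k$, see~\cite[Thm.~17.3]{milnor}, so $N_k(q)\geq x_k$.
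\end{proof}

\subsection{From loop space growth to Betti numbers}

\begin{lemma}\label{lem:growth}
Let $\rho\geq1$, and suppose that $\sum_kx_kz^k$ converges for $0<z<\frac1\rho$.
\begin{enumerate}[\rm (i)]
\item If $n=4$, then $b_2\leq\rho+\frac1\rho$.
\item If $n=5$, then $b_2\leq\rho+\frac1\rho-1$.
\item If $M$ is formal, $\F=\Q$, and $n=2r+\epsilon$ with $\epsilon\in\{0,1\}$, then
\begin{equation*}
\textstyle\sum_jb_j\leq2^\epsilon\big(6+\rho^2+\rho^{-2}\big)^{r/2}.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $n\in\{4,5\}$. The Serre spectral sequence of the path fibration has $E^2_{j,l}=H_j(M;\F)\otimes H_l(\Omega M;\F)$, and converges to the homology of a point. Since $b_1=b_{n-1}=0$, its only nonzero columns are $j=0$, $j=n$, and the middle columns $2\leq j\leq n-2$. Differentials lower $j$ by at least $2$, so none of them joins two middle columns. The middle terms of total degree $k+1$ must therefore be cancelled by differentials with target in position $(0,k)$, or with source in position $(n,k+2-n)$. Comparing dimensions,
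\begin{equation*}
\sum_{j=2}^{n-2}b_j\,x_{k+1-j}\leq x_k+x_{k+2-n},\qquad k\geq0.
\end{equation*}
Multiply by $z^k$, where $0<z<\frac1\rho$, sum over $k$, and divide by the positive number $\sum_kx_kz^k$. This gives
\begin{equation*}
\sum_{j=2}^{n-2}b_j\,z^{j-1}\leq1+z^{n-2}.
\end{equation*}
If $n=4$, this reads $b_2\leq\frac1z+z$. If $n=5$, then $b_3=b_2$, and it reads $b_2\leq\frac1z+z-1$. Letting $z\nearrow\frac1\rho$ proves (i) and (ii).

For (iii), we first locate the zeros of $P(z)=\sum_jb_jz^j$, following~\cite{felix-thomas,paternain-petean}. Let $t_{i,l}$ be the dimension of the part of $\Tor_i^{H^*(M;\Q)}(\Q,\Q)$ of internal degree $l$. Since $M$ is formal, the Eilenberg--Moore theorem gives $x_k=\sum_{l-i=k}t_{i,l}$. A minimal free resolution of $\Q$ over $H^*(M;\Q)$ gives the identity of power series
\begin{equation*}
P(z)\sum_{i,l}(-1)^it_{i,l}\,z^l=1.
\end{equation*}
If $z\in\C$ and $|z|<\frac1\rho\leq1$, then $|z|^l\leq|z|^{l-i}$, so this series converges absolutely, and hence $P(z)\neq0$. By Poincar\'e duality, $P$ is palindromic. Thus, its zeros satisfy $\frac1\rho\leq|z|\leq\rho$, and
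\begin{equation*}
P(z)=(1+z)^\epsilon\prod_{i=1}^r(1-w_iz+z^2),\qquad w_i\in\C,\quad|w_i|\leq\rho+\tfrac1\rho.
\end{equation*}
As $b_1=0$, we have $\sum_iw_i=\epsilon\geq0$. Therefore, the average of the numbers $|2-w_i|^2=4-4\operatorname{Re}w_i+|w_i|^2$ is at most $4+(\rho+\frac1\rho)^2$. The bound on $P(1)$ now follows from the inequality of arithmetic and geometric means.
\end{proof}

\section{Jacobian bounds beyond conjugate points}\label{sec:bounds}

In this section, we estimate $\det J$ in terms of the Morse index. We fix a unit speed geodesic, and keep the notation of Section~\ref{sec:jacobi}.

\subsection{Monotone weights}
We say that $\Phi\colon\R\to[1,\infty)$ is a \emph{weight} if it is of class $C^1$ and $(\log\Phi)'(s)\to0$ as $|s|\to\infty$. The mechanism behind both estimates is the following.

\begin{lemma}\label{lem:weights}
Let $\varphi,\psi$ be weights, and let $U(t)$ be a continuous path of symmetric matrices, defined on a neighborhood of $[0,\infty)$. Suppose that the limits
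\begin{equation*}
\alpha_\pm=\lim_{s\to\pm\infty}\frac{\varphi(s)\psi(s)}{|s|}
\end{equation*}
exist in $(0,\infty)$, and that
\begin{equation}\label{eq:W}
W=|\det J|\,\det\varphi(S)\,\det\psi(S-U)
\end{equation}
is nonincreasing on each interval in $(0,\infty)$ without conjugate times. Then
\begin{equation*}
|\det J(t)|\leq\alpha_+^m\left(\frac{\alpha_+}{\alpha_-}\right)^{\ind(t)},\quad\text{for all }t>0.
\end{equation*}
\end{lemma}

\begin{proof}
Let $t_0$, $\nu$, and $\tau$ be as in Lemma~\ref{lem:crossing}. Every weight satisfies $\Phi\big(\frac1\tau+O(1)\big)=\Phi\big(\frac1\tau\big)(1+o(1))$. Applying Lemma~\ref{lem:crossing} with $B=0$ and with $B=U$, we find
\begin{equation*}
W(t)=\Big(|\tau|\,\varphi\big(\tfrac1\tau\big)\,\psi\big(\tfrac1\tau\big)\Big)^{\nu}\big(L+o(1)\big),
\end{equation*}
where the constant $L>0$ is the same on both sides of $t_0$, and $L=1$ if $t_0=0$. Hence $W(0_+)=\alpha_+^m$, and, at a conjugate time of multiplicity $\nu$, the right limit of $W$ is $(\alpha_+/\alpha_-)^\nu$ times its left limit. Conjugate times are isolated by Lemma~\ref{lem:crossing}~(i). Therefore, $W(t)\leq\alpha_+^m(\alpha_+/\alpha_-)^{\ind(t)}$ whenever $t$ is not conjugate. The claim follows since $\varphi,\psi\geq1$, and $\det J$ vanishes at conjugate times.
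\end{proof}

\subsection{Pinched curvature}

\begin{proposition}\label{prop:pinched}
If $\delta\id\preceq R(t)\preceq\id$ for all $t\geq0$, where $\delta>0$, then
\begin{equation*}
|\det J(t)|\leq\delta^{-m/2}\left(\frac1{\sqrt\delta}\right)^{\ind(t)},\quad\text{for all }t>0.
\end{equation*}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:weights} with $U=0$, $\psi\equiv1$, and
\begin{equation*}
\varphi(s)=\begin{cases}\sqrt{1+s^2/\delta},&s\geq0,\\[2pt]\sqrt{1+s^2},&s\leq0.\end{cases}
\end{equation*}
This is a weight, as $(\log\varphi)'(s)$ equals $\frac s{s^2+\delta}$ for $s\geq0$ and $\frac s{s^2+1}$ for $s\leq0$. Moreover, $\alpha_+=\delta^{-1/2}$ and $\alpha_-=1$.

At a time that is not conjugate, let $\{e_i\}$ be an orthonormal basis with $Se_i=s_ie_i$, and set $r_i=\langle Re_i,e_i\rangle\in[\delta,1]$. By \eqref{eq:riccati} and \eqref{eq:derivative},
\begin{align*}
(\log W)'&=\sum_{i=1}^m\Big(s_i-(\log\varphi)'(s_i)\,(s_i^2+r_i)\Big)\\
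&=\sum_{s_i>0}\frac{s_i(\delta-r_i)}{s_i^2+\delta}+\sum_{s_i<0}\frac{s_i(1-r_i)}{s_i^2+1}\leq0.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{rem:sharp}
Proposition~\ref{prop:pinched} is optimal as a statement about the equation \eqref{eq:jacobi}. Indeed, take $R=r(t)\id$ and $J=y(t)\id$, where $r=\delta$ while $|y|$ increases, and $r=1$ while $|y|$ decreases. The maximum of $|y|$ between its $j$th and $(j+1)$st positive zeros is $\delta^{-(j+1)/2}$, and equality holds there. Such $r$ can be approximated by smooth functions with values in $[\delta,1]$.
\end{remark}

\subsection{Conjugate radius}
We first convert the hypothesis on the conjugate radius into the existence of a solution to a Riccati equation.

\begin{lemma}\label{lem:U}
Suppose that $\sec\geq0$ and $\conj(M,\g)\geq c>0$, and set $\kappa=\pi/c$. There is a smooth path $U(t)$, $t>-1$, of symmetric $m\times m$ matrices such that
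\begin{equation}\label{eq:U}
U'=\kappa^2\id-U^2-R\qquad\text{and}\qquad U\succeq-\kappa\id.
\end{equation}
\end{lemma}

\begin{proof}
For compactly supported Lipschitz maps $X\colon\R\to\R^m$, consider the index form $I(X)=\int|X'|^2-\langle RX,X\rangle\,\mathrm dt$. By the Morse Index Theorem, $I(X)\geq0$ if $X$ is supported in an interval of length $c$. Let $\eta(t)=\sqrt{2/c}\,\cos\kappa t$ for $|t|\leq c/2$, and $\eta(t)=0$ otherwise, so that $\int\eta^2=1$, $\int\eta\eta'=0$, and $\int(\eta')^2=\kappa^2$. Then, for arbitrary $X$,
\begin{equation}\label{eq:shifted}
I(X)+\kappa^2\int|X|^2\,\mathrm dt=\int_\R I\big(\eta(\,\cdot-a)X\big)\,\mathrm da\geq0.
\end{equation}

Let $Y$ solve $Y''+(R-\kappa^2\id)Y=0$, with $Y(-1)=0$ and $Y'(-1)=\id$. Suppose that $Y(t_1)v=0$ for some $t_1>-1$ and $v\neq0$. Let $X$ equal $Yv$ on $[-1,t_1]$, and zero elsewhere. The nonnegative quadratic form \eqref{eq:shifted} vanishes at $X$, so $X$ lies in its kernel. Thus, $X$ is a weak, hence smooth, solution of the same equation on $\R$, which is impossible since it has a corner at $t=-1$. Therefore, $U=Y'Y^{-1}$ is defined for all $t>-1$. It is symmetric, and satisfies the equation in \eqref{eq:U}.

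Finally, given a unit vector $e\in\R^m$, the function $u=\langle Ue,e\rangle$ satisfies $u'\leq\kappa^2-|Ue|^2\leq\kappa^2-u^2$. If $u<-\kappa$ at some time, then $u$ would diverge to $-\infty$ in finite time. Hence $U\succeq-\kappa\id$.
\end{proof}

\begin{proposition}\label{prop:conj}
If $\sec\geq\delta>0$ and $\conj(M,\g)\geq c>0$, then
\begin{equation*}
|\det J(t)|\leq\delta^{-m/2}\left(\frac{2\pi}{c\sqrt\delta}\right)^{\ind(t)},\quad\text{for all }t>0.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\kappa$ and $U$ be as in Lemma~\ref{lem:U}. Given $\varepsilon>0$, choose a continuous function $\theta\colon\R\to[0,1]$ that vanishes on $[-\kappa,\infty)$ and equals $1$ on $(-\infty,-\kappa-\varepsilon]$. Define the weights
\begin{equation*}
\varphi(s)=\begin{cases}\sqrt{1+s^2/\delta},&s\geq0,\\1,&s\leq0,\end{cases}
\qquad
\psi(x)=\begin{cases}1,&x\geq-\kappa,\\\exp\displaystyle\int_x^{-\kappa}\frac{\theta(y)}{\kappa-y}\,\mathrm dy,&x\leq-\kappa.\end{cases}
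\end{equation*}
For $x\leq-\kappa-\varepsilon$, we have $\psi(x)=\psi(-\kappa-\varepsilon)\,\frac{\kappa-x}{2\kappa+\varepsilon}$. Hence
\begin{equation}\label{eq:alphas}
\alpha_+=\frac1{\sqrt\delta}\qquad\text{and}\qquad\alpha_-\geq\frac1{2\kappa+\varepsilon}.
\end{equation}

We claim that the function $W$ in \eqref{eq:W} is nonincreasing between conjugate times. Write $S=S_+-S_-$, where $S_\pm\succeq0$ are the positive and negative parts of $S$. With $s_i$ and $r_i\geq\delta$ as in the proof of Proposition~\ref{prop:pinched},
\begin{equation}\label{eq:first}
\Big(\log\big(|\det J|\det\varphi(S)\big)\Big)'=\sum_{s_i>0}\frac{s_i(\delta-r_i)}{s_i^2+\delta}+\sum_{s_i<0}s_i\leq-\tr S_-.
\end{equation}
Set $T=S-U$. Subtracting \eqref{eq:U} from \eqref{eq:riccati}, the curvature terms cancel:
\begin{equation*}
T'=U^2-S^2-\kappa^2\id=-T^2-TU-UT-\kappa^2\id.
\end{equation*}
Let $e$ be a unit eigenvector of $T$, with eigenvalue $x$, and let $u=\langle Ue,e\rangle$. Then $\langle Se,e\rangle=x+u$, and
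\begin{equation}\label{eq:identity}
-\langle T'e,e\rangle=x^2+2ux+\kappa^2=(\kappa+u)(\kappa+x)-(\kappa-x)\langle Se,e\rangle.
\end{equation}
If $x\leq-\kappa$, then $(\kappa+u)(\kappa+x)\leq0$, because $u\geq-\kappa$. In this case, \eqref{eq:identity} gives
\begin{equation*}
(\log\psi)'(x)\,\langle T'e,e\rangle=-\frac{\theta(x)}{\kappa-x}\,\langle T'e,e\rangle\leq-\theta(x)\,\langle Se,e\rangle\leq\langle S_-e,e\rangle.
\end{equation*}
If $x\geq-\kappa$, then $(\log\psi)'(x)=0$, so the leftmost term is again at most $\langle S_-e,e\rangle$. Summing over an orthonormal eigenbasis of $T$ and using \eqref{eq:derivative}, we obtain
\begin{equation}\label{eq:second}
\big(\log\det\psi(T)\big)'\leq\tr S_-.
\end{equation}
Adding \eqref{eq:first} and \eqref{eq:second} proves the claim. By Lemma~\ref{lem:weights} and \eqref{eq:alphas},
\begin{equation*}
|\det J(t)|\leq\delta^{-m/2}\left(\frac{2\kappa+\varepsilon}{\sqrt\delta}\right)^{\ind(t)},
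\end{equation*}
and the result follows by letting $\varepsilon\searrow0$.
\end{proof}

\begin{remark}
The bound $R\preceq(\pi/c)^2\id$ excludes conjugate pairs at distance less than $c$. Rescaling the example in Remark~\ref{rem:sharp} thus shows that, at the level of the equation \eqref{eq:jacobi}, the constant $2\pi$ above cannot be replaced with one smaller than $\pi$.
\end{remark}

\section{Upper bounds on Betti numbers}\label{sec:proofs}

We now combine Sections~\ref{sec:loops} and~\ref{sec:bounds} to prove the results in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Since $\sec\geq\delta$, a geodesic segment of length greater than $\pi/\sqrt\delta$ carries a normal field that vanishes at its endpoints and on which the index form is negative. A geodesic of length greater than $(k+1)\pi/\sqrt\delta$ can be divided into $k+1$ such segments, and so has index at least $k+1$. Hence, $\ind_v(t)=k$ implies $t\leq(k+1)\pi/\sqrt\delta$. It also implies $|\det J_v(t)|\leq\delta^{-(n-1)/2}\rho^k$, by Proposition~\ref{prop:pinched} in case (i), and by Proposition~\ref{prop:conj} in case (ii). Lemma~\ref{lem:count} now gives
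\begin{equation*}
\dim H_k(\Omega M;\F)\,\Vol(M,\g)\leq\Vol(S^{n-1})\,\frac{(k+1)\pi}{\sqrt\delta}\,\delta^{-(n-1)/2}\rho^k.\qedhere
\end{equation*}
\end{proof}

In both cases of Theorem~\ref{thm:loops} we have $\rho\geq1$, because $\delta\leq1$ in (i), and $c\leq\pi/\sqrt\delta$ in (ii). Thus, the hypothesis of Lemma~\ref{lem:growth} holds with this value of $\rho$.

\begin{proof}[Proof of Theorems~\ref{thm:pinched} and~\ref{thm:conj}]
By Synge's Theorem, $M$ is simply-connected, so $\chi(M)=2+b_2(M)$, while $|\sigma(M)|\leq b_2(M)$. Theorem~\ref{thm:loops} and Lemma~\ref{lem:growth}~(i) give $b_2(M)\leq\rho+\frac1\rho$, with $\rho=\delta^{-1/2}$ and $\rho=2\pi/c$, respectively. In the latter case, if $c\geq0.421$, then $\rho+\frac1\rho<15$, and hence $b_2(M)\leq14$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gromov}]
If $\frac1{222}\leq\delta\leq1$, then $\big(\delta^{-1/2}+\delta^{1/2}\big)^2=\frac1\delta+2+\delta<15^2$. If $M$ is orientable, Theorem~\ref{thm:pinched} gives $\chi(M)\leq16$. As $M$ is then simply-connected, $\chi(M)$ is its total Betti number over every field.

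Otherwise, $\pi_1(M)\cong\Z_2$ by Synge's Theorem, and applying the above to the double cover gives $\chi(M)\leq8$. If $\operatorname{char}\F\neq2$, the odd Betti numbers of $M$ vanish, since those of its double cover do. If $\operatorname{char}\F=2$, then $b_1=b_3=1$. In either case, the total Betti number is at most $\chi(M)+4\leq12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
Let $\rho=\delta^{-1/2}$. If $n=5$, the total Betti number over $\F$ is $2+2b_2$, which is at most $2\big(\rho+\frac1\rho\big)$ by Lemma~\ref{lem:growth}~(ii). If $\delta\geq\frac1{286}$, then $\frac1\delta+2+\delta<17^2$, so $b_2\leq15$, proving (i). If $\delta\geq\frac19$, then $6+\rho^2+\rho^{-2}<16$, and (ii) follows from Lemma~\ref{lem:growth}~(iii).
\end{proof}

\begin{remark}
By the theorems of Donaldson, Freedman, and Lichnerowicz, see~\cite[Thm.~2.6]{bkm}, a simply-connected $4$-manifold with positive scalar curvature is homeomorphic to $\#^r\C P^2\#^s\overline{\C P^2}$ or to $\#^r(S^2\times S^2)$, for some $r,s\geq0$. Theorem~\ref{thm:pinched} bounds $r+s$, respectively $2r$, by $\delta^{-1/2}+\delta^{1/2}$. Thus, the list of possible homeomorphism types of $\delta$-pinched oriented $4$-manifolds in~\cite[Cor.~D]{bkm}, whose length has order $\delta^{-4}$, is reduced to one whose length has order $\delta^{-1}$.
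\end{remark}

\end{document}
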